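\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\D}{\mathbb D}
\newcommand{\m}{\mathfrak m}
\newcommand{\h}{\mathfrak h}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Tc}{\mathcal T}
\newcommand{\Np}{\mathcal N^+_\lambda}
\newcommand{\wy}{\langle y\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Ric}{Ric}

\begin{document}

\title[Positive mass for static domains without spin]{Positive mass and rigidity for non-compact static domains in hyperbolic space without the spin assumption}
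\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the positive mass conjecture of Almaraz and de Lima for manifolds modeled at infinity on a domain in hyperbolic space bounded by an equidistant hypersurface, including its rigidity statement, in every dimension $n\ge3$ and with no topological assumption. We also treat horoballs and their complements, and we allow compact boundary components subject to the optimal lower bound on the mean curvature. The inequality is reduced to the asymptotically flat spacetime positive energy theorem by bending the end inside a half of Minkowski space and then doubling with a boost. Rigidity follows from the dynamics of a conformal vector field which arises as a Lagrange multiplier.
\end{abstract}

\maketitle

\section{Introduction and statement of the results}

Let $(M^n,g)$, $n\geq3$, be a smooth Riemannian manifold with boundary. We write $\eta$ for the outward unit normal, $\gamma$ for the induced metric, $\Pi=\nabla\eta$ for the second fundamental form and $H_g=\tr_\gamma\Pi$. When $R_g=-n(n-1)$ and $\Pi=\lambda\gamma$ for a constant $\lambda$, a \emph{static potential} is a solution of
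\[
\nabla^2V=V(\Ric_g+ng)\ \text{ in }M,\qquad \partial_\eta V=\lambda V\ \text{ on }\partial M .
\]
Manifolds carrying such functions serve as backgrounds for mass invariants, which are linear functionals of $V$.

For manifolds asymptotic to the whole of $\HH^n$, positivity of the mass is due to Wang \cite{Wa} and Chru\'sciel--Herzlich \cite{CH} in the spin case. The spin assumption was removed through work of Andersson--Cai--Galloway \cite{ACG}, Chru\'sciel--Delay \cite{CD} and Huang--Jang--Martin \cite{HJM}. Following Brendle and Wang \cite{BW1,BW2}, the result is now available in all dimensions; see Hirsch--Khuri--Lesourd--Zhang \cite{HKLZ} and Tsang \cite{Ts}.

Almaraz and de Lima \cite{AL1,AL2} took as backgrounds the domains of $\HH^n$ bounded by a non-compact totally umbilical hypersurface. They formulated a positive mass conjecture for equidistant boundaries \cite[Conjecture 2.6]{AL2} and proved it for spin manifolds, together with a horospherical analogue of the kind proposed by Chai \cite{Ch1}; see \cite[Theorems 2.8 and 5.5, Remark 5.6]{AL2}. Here we prove these statements for arbitrary manifolds. They do not follow from the boundaryless theorem by Riemannian doubling, as in the Euclidean case \cite{ABL}. If $\lambda\neq0$, the double of the model is not $\HH^n$, and if $\lambda<0$ its scalar curvature has a negative singular part.

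To describe the models, fix $\lambda\in[-1,1]$ and put $\kappa=\sqrt{1-\lambda^2}$. Let $\gamma_\lambda$ be the complete metric of curvature $-\kappa^2$ on $\R^{n-1}$, in normal coordinates $y$, and set
\[
\D_\lambda=(-\infty,0]\times\R^{n-1},\qquad b=b_\lambda=d\rho^2+A(\rho)^2\gamma_\lambda,\qquad A=\cosh\rho+\lambda\sinh\rho .
\]
This is a domain in $\HH^n$ with $\Pi=\lambda\gamma$. We attach to it a cone $\Np$ of positive static potentials.
\begin{itemize}
\item If $|\lambda|<1$, then $\D_\lambda$ is the region $\HH^n_s=\{x_1\le s\}$, $s=\lambda/\kappa$, of the hyperboloid in $\R^{1,n}$. The cone consists of the nonzero functions $a_0x_0+\sum_{i\ge2}a_ix_i$ with $a_0\ge(\sum_{i\geq 2} a_i^2)^{1/2}$.
\item In the half-space model $b=z^{-2}(dz^2+|dy|^2)$, $\D_1$ is the horoball $\{z\ge1\}$ and $\D_{-1}=\{z\le1\}$. In both cases the cone consists of the positive multiples of $1/z$.
\end{itemize}
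Let $r$ be the hyperbolic cosine of the distance in $\HH^n$ to the point $(\rho,y)=(0,0)$, and write $|u|_j=\sum_{i\le j}|\nabla_b^iu|_b$.

\begin{definition}\label{def:ah}
A connected manifold $(M,g)$ is \emph{modeled on $\D_\lambda$} if the complement of a compact set is identified with $\{r>r_0\}\subset\D_\lambda$ in such a way that $e=g-b$ satisfies $|e|_2=O(r^{-\sigma})$ for some $\sigma>n/2$, and
\[
V(R_g+n(n-1))\in L^1(M),\qquad V(H_g-(n-1)\lambda)\in L^1(\partial M),\qquad V\in\Np .
\]
We denote by $\Sigma$ the unique non-compact component of $\partial M$.
\end{definition}

Let $S_R=\{r=R\}\subset\D_\lambda$, with outward normal $\mathbf n$, and let $\mathbf c$ be the outward conormal of $\partial S_R$ in $\partial\D_\lambda$. The mass of \cite{AL2} is
\begin{equation}\label{mass}
\m(V)=\lim_{R\to\infty}\Big[\int_{S_R}\big(V(\dv_be-d\tr_be)-e(\nabla V,\cdot)+\tr_be\,dV\big)(\mathbf n)-\int_{\partial S_R}Ve(\eta,\mathbf c)\Big].
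\end{equation}

\begin{theorem}\label{main}
Let $n\ge3$ and $\lambda\in[-1,1]$. Let $(M^n,g)$ be modeled on $\D_\lambda$, with
\begin{equation}\label{hyp}
R_g\ge-n(n-1),\qquad H_g\ge(n-1)\lambda\ \text{ on }\Sigma,\qquad H_g\ge-(n-1)\ \text{ on }\partial M\setminus\Sigma .
\end{equation}
Then either $\m(V)>0$ for every $V\in\Np$, or $(M,g)$ is isometric to $(\D_\lambda,b)$ and $\m$ vanishes on $\Np$.
\end{theorem}

For $|\lambda|<1$, the first alternative says that the vector $(\m(x_0),\m(x_2),\dots,\m(x_n))$ is time-like and future-directed. Thus \cite[Conjecture 2.6]{AL2} holds. Since \eqref{mass} vanishes when $\sigma>n$, we also obtain the following extension of \cite[Theorem 1.8]{AL2}.

\begin{corollary}
If $(M,g)$ is modeled on $\D_\lambda$ with $\sigma>n$ and satisfies \eqref{hyp}, then it is isometric to $\D_\lambda$.
\end{corollary}

\begin{remark}
The last condition in \eqref{hyp} is weaker than the one in \cite{AL2}, and is the one used by Chru\'sciel and Galloway \cite{CG} for ends modeled on $\HH^n$. Its constant is optimal: deleting a ball of radius $a$ from $\D_\lambda$ leaves the mass equal to zero and creates a component with $H_g=-(n-1)\coth a$. For the horoball, the decay in Definition \ref{def:ah} is strong enough that the second alternative always holds; see Section \ref{sec:horo}.
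\end{remark}

Recall that the energy and momentum densities of an initial data set $(g,k)$ are
\[
\mu=\tfrac12\big(R_g+(\tr k)^2-|k|^2\big),\qquad J=\dv k-d\tr k .
\]
The only positive mass theorem that we use is the following one. Here $g_{\rm E}$ is the Euclidean metric, and $O_\infty$ means that derivatives of every order obey the correspondingly improved bounds.

\begin{theorem}[\cite{EHLS,BW2,HKLZ}]\label{pet}
Let $(N^n,g,k)$, $n\ge3$, be a connected initial data set without boundary with $\mu\ge|J|$. Suppose that the complement of a compact set is the exterior of a ball in $\R^n$, on which
\begin{equation}\label{af}
g-g_{\rm E}=O_\infty(|x|^{2-n}),\qquad k=O_\infty(|x|^{1-n}),\qquad \mu,J=O_\infty(|x|^{-n-1/2}).
\end{equation}
Then $\mathfrak e:=\lim_{R\to\infty}\int_{|x|=R}(\partial_ig_{ij}-\partial_jg_{ii})\,x_j/|x|\ge0$.
\end{theorem}

For $n\le7$ this is contained in \cite[Theorem 1]{EHLS}. For $n\geq8$ we rely on the preprint \cite[Theorem 1.2]{HKLZ}, which builds on \cite{BW1}; see also \cite{BW2}.

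As in \cite{CD}, we regard $g$ as the initial data set $(g,g)$. The model then lies in a half of Minkowski space, whose boundary is a mirror when $|\lambda|<1$. Starting from a counterexample to Theorem \ref{main}, we make the energy conditions strict and the mass negative, and push the perturbation away from the far part of $\Sigma$. We then bend the hyperboloid until it becomes a hyperplane, and reflect. The result contradicts Theorem \ref{pet}.

Section \ref{sec:lin} contains the linear theory and Section \ref{sec:tilt} the doubling construction. In Section \ref{sec:rig} we show that only the model resists strict deformation. Theorem \ref{main} is proved in Section \ref{sec:proof} for $|\lambda|<1$ and in Section \ref{sec:horo} for $\lambda=\pm1$.

\section{The mass functional and the linearized constraints}\label{sec:lin}

Decreasing $\sigma$, we assume that $n/2<\sigma\le n-1$. Fix a smooth nonincreasing function $\chi$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$, and put $\chi_R=\chi(r/R)$. The symbols $\lesssim$ and $\approx$ denote inequalities up to positive constants.

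\subsection{The mass as a bulk integral}
Consider the pair
\[
\Cc(g)=\big(\tfrac12(R_g+n(n-1)),\ H_g-(n-1)\lambda\big),
\]
made of an interior and a boundary function. Inequalities involving such pairs refer to both entries. Write $\Cc(b+e)=Le+Q(e)$ with $L$ linear. For small $|e|_2$, $|h|_2$, and functions $\xi$ with $|\xi|_2$ bounded, we have
\begin{equation}\label{quad}
|Q(e+h)-Q(e)-Q(h)|\lesssim|e|_2|h|_2,\qquad |Q(\xi^2h)|\lesssim\xi^2|h|_2^2 .
\end{equation}
The second bound holds because $|Q(u)|\lesssim|u|\,|u|_2+|\nabla u|^2$.

For a pair $F=(F^\circ,F^\partial)$, let $\langle V,F\rangle=\int_{\D_\lambda}VF^\circ+\int_{\partial\D_\lambda}VF^\partial$. Extend $e$ smoothly from a neighborhood of infinity to $\D_\lambda$. The divergence theorem, applied as in \cite[Theorem 2.1]{AL2}, gives
\begin{equation}\label{bulk}
\m(V)=2\langle V,Le\rangle .
\end{equation}
The integrals converge absolutely, since $V\lesssim r$ and $r^{1-2\sigma}$ is integrable. In particular, $\langle V,Lu\rangle=0$ when $u$ has compact support.

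\begin{lemma}\label{zero}
If $(M,g)$ is modeled on $\D_\lambda$ and isometric to it, then $\m$ vanishes on $\Np$, whichever chart is used.
\end{lemma}

\begin{proof}
We follow Herzlich \cite{He}. By linearity, we may assume that $V=1/z$ in a half-space model in which $\partial\D_\lambda$ lies in a Euclidean hyperplane. Let $Y$ generate the Euclidean dilations about a point of this hyperplane at height $1$. Then $Y$ is tangent to the boundary, $\mathcal L_Yb=2Vb$ and $|Y|\lesssim r$.

Let $\dot G$ and $\dot P$ be the linearizations at $b$, in the direction $e$, of
\[
\Ric-\tfrac12\big(R+(n-1)(n-2)\big)g\qquad\text{and}\qquad\Pi-H\gamma+(n-2)\lambda\gamma .
\]
These two tensors vanish for both $b$ and $g$, so $\dot G,\dot P=O(r^{-2\sigma})$. The Bianchi and Codazzi identities give $\dv\dot G=0$ and $\dv_\gamma\dot P=\dot G(\eta,\cdot)$. Also $(\tr\dot G,\tr\dot P)=-(n-2)Le$. Hence
\[
0=\int_{\D_\lambda}\langle\dot G,\nabla(\chi_RY)\rangle+\int_{\partial\D_\lambda}\langle\dot P,\nabla(\chi_RY)\rangle=-(n-2)\langle V,\chi_RLe\rangle+O(R^{n-2\sigma}),
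\]
and we let $R\to\infty$.
\end{proof}

\subsection{Variations governed by an ordinary differential equation}
The next lemma solves the linearized constraints separately along each curve $y=\text{const}$. Integration along rays is used for a similar purpose in Euclidean space in \cite{MT}.

\begin{lemma}\label{ode}
Let $\gamma$ have dimension $m=n-1$ and constant curvature $K$. Consider
\[
\bar g=dt^2+A^2\gamma,\qquad\bar k=q\,dt^2+pA^2\gamma,
\]
where $A,p,q$ and $\h=A'/A$ are functions of $t$ satisfying
\begin{equation}\label{back}
\h^2-p^2=KA^{-2},\qquad\h'=pq-\h^2,\qquad p'=\h(q-p).
\end{equation}
Let $\tau,\upsilon$ be functions of $(t,y)$ with $\upsilon'=q\tau'$, where primes denote $\partial_t$. Put $c=-A^{-m}\tau$, $\pi=A^{-m}(p\tau-\upsilon)$ and
\begin{equation}\label{var}
\begin{aligned}
\dot g&=2c\,\big(A^2\gamma-(n-2)dt^2\big),\\
\dot k&=(\pi+2pc)A^2\gamma-(n-2)\big(\pi+(p+q)c\big)dt^2 .
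\end{aligned}
\end{equation}
Then $(\bar g,\bar k)$ has $\mu=0$ and $J=0$. The variations of $\mu$, of $J$, and of the mean curvature of the level sets of $t$ are
\[
\dot\mu=mA^{-m}(\tau''-q\upsilon),\qquad\dot J=0,\qquad\dot H=mA^{-m}(\h\tau-\tau').
\]
\end{lemma}

\begin{proof}
Consider $g=N^2dt^2+A^2\gamma$ and $k=qN^2dt^2+pA^2\gamma$, with coefficients depending on $(t,y)$, and put $\h=A'/(NA)$. If $R_t$, $\Delta_t$ and $d$ refer to the level sets, then $H=m\h$ and
\begin{align*}
2\mu&=R_t-2N^{-1}\Delta_tN-2mN^{-1}\h'-m(m+1)\h^2+2mpq+m(m-1)p^2,\\
J(N^{-1}\partial_t)&=m\big(\h(q-p)-N^{-1}p'\big),\\
J^\top&=(p-q)\,d\log N-d\big((m-1)p+q\big).
\end{align*}
The variation \eqref{var} corresponds to
\[
\dot A=cA,\qquad\dot N=-(m-1)c,\qquad\dot p=\pi,\qquad\dot q=-(m-1)\big(\pi+(p-q)c\big).
\]
Hence $\dot J^\top=0$, the two terms of $\dot\mu$ containing $\Delta_tc$ cancel, and $\dot\h=c'+(m-1)\h c=A^{-m}(\h\tau-\tau')$. By \eqref{back}, what remains is
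\[
\dot\mu/m=-\dot\h'-(m+1)\h\dot\h+q\pi,\qquad\dot J(\partial_t)/m=-\pi'-m\h\pi+(q-p)\dot\h .
\]
Substituting $\dot\h$ and $\pi$, and using \eqref{back} again, gives the result.
\end{proof}

On $\D_\lambda$ we take $t=\rho$, $p=q=1$ and $\upsilon=\tau=-\phi$, so that $\dot k=\dot g$. For any function $\phi(\rho,y)$, the tensor $\Tc[\phi]=2A^{1-n}\phi\,(A^2\gamma_\lambda-(n-2)d\rho^2)$ therefore satisfies
\begin{equation}\label{LT}
L\Tc[\phi]=(n-1)\big(A^{1-n}(\phi-\phi''),\ \phi'-\lambda\phi\big).
\end{equation}
Every $V\in\Np$ has the form $A(\rho)\bar V(y)$. Suppose that $\lambda<1$ and $\phi=\zeta(y)\phi_0(\rho)$, where $\phi_0$ and $\phi_0'$ are asymptotic to $e^\rho$ at $-\infty$. Since $A-A'=(1-\lambda)e^{-\rho}$, integration by parts gives
\begin{equation}\label{massT}
\langle V,L\Tc[\phi]\rangle=(n-1)(1-\lambda)\int\bar V\zeta\,dv_{\gamma_\lambda}.
\end{equation}

\subsection{Conformal corrections}
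Conformal variations satisfy
\begin{equation}\label{Lconf}
L(2vb)=(n-1)(-\Delta v+nv,\ \partial_\eta v-\lambda v).
\end{equation}
In this subsection $\lambda<1$. Put $\wy=\cosh(\kappa|y|)$ if $\lambda>-1$, and $\wy=1+|y|^2/l^2$, with $l$ a large constant, if $\lambda=-1$. Then
\[
A\approx e^{-\rho},\qquad r\approx e^{-\rho}\wy,\qquad|\nabla\wy|_b+|\nabla^2\wy|_b\lesssim e^\rho\wy,
\]
and $\wy^{1-a}$ is $\gamma_\lambda$-integrable for $a>n-1$.

\begin{lemma}\label{conf}
Let $0<\sigma'\le n-1$. There is $\alpha\in(n-1,n)$ such that, for each smooth compactly supported pair $F$, the equation $L(2vb)=F$ has a smooth solution on $\D_\lambda$ with
\[
|v|_2\le Cr^{-\sigma'}\sup r^{\sigma'}\big(|F^\circ|_1+|F^\partial|_2\big),\qquad|v|_2\le C_F\,e^{n\rho}\wy^{-\alpha},
\]
where $C$ does not depend on $F$. Moreover, $e^{-n\rho}v$ is a smooth function of $(e^\rho,y)$ up to $e^\rho=0$.
\end{lemma}

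\begin{proof}
If $\kappa>0$, then $\Delta_{\gamma_\lambda}\wy^{-a}\le\kappa^2a(a-n+2)\wy^{-a}$. If $\kappa=0$, then $\Delta_{\gamma_\lambda}\wy^{-a}\le Cl^{-2}\wy^{-a}$. Given $\delta>0$, we can thus choose $\alpha>n-1$ and $l$ so that
\[
\Delta_{\gamma_\lambda}\wy^{-a}\le\big((n-1)\kappa^2+\delta\big)\wy^{-a},\qquad0\le a\le\alpha .
\]
For a positive function $G(\rho)$, let $f=A\int_{-\infty}^\rho A^{-n-1}G$ and $w=f\wy^{-a}$. Since $A'^2-A^2=-\kappa^2$,
\[
-\Delta w+nw\ge(-A^{-n}G'-\delta A^{-2}f)\wy^{-a},\qquad\partial_\eta w-\lambda w=G(0)\wy^{-a}.
\]
Take $\delta$ small. The choice $G=e^{(\sigma'-n)\rho}$, $a=\sigma'$ gives $w_1\approx r^{-\sigma'}$ with $L(2w_1b)\gtrsim w_1$. The choice $G=2-e^\rho$, $a=\alpha$ gives $w_2\approx e^{n\rho}\wy^{-\alpha}$ with $L(2w_2b)>0$.

The substitution $v=w_1u$ shows that the quadratic form of \eqref{Lconf} is coercive on functions supported in $\{r\le j\}$. Solve the equation weakly there, with $v=0$ on $\{r=j\}$. Compare with multiples of $w_1$ and $w_2$ by the weak maximum principle, and let $j\to\infty$. Local Schauder estimates, which are uniform on $\D_\lambda$, give the two bounds.

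Finally, $(e^\rho,y)$ are smooth coordinates on the conformal compactification of $\HH^n$ near the ideal points $\{e^\rho=0\}$. In half-space coordinates $(z,x)$ around such a point, $u=z^{-n}v$ is bounded and satisfies $\Delta_xu+u_{zz}+(n+2)z^{-1}u_z=0$. Viewing $z$ as the radius in $\R^{n+3}$, we see that $u$ is a bounded harmonic function off the axis $\{z=0\}$. It therefore extends smoothly across the axis.
\end{proof}

\section{Initial data sets on manifolds with boundary}\label{sec:tilt}

\subsection{The tilted energy condition}
By \emph{data} on $M$ we mean a triple $(g,k,\ell)$, where $\ell:\partial M\to[-1,1]$ is smooth and, on each component, is either constant or equal to $\tanh\theta$ for a function $\theta$. We set $d\theta=0$ on components where $\ell$ is constant, and define
\[
\mu_\partial=H_g-\ell\tr_\gamma k,\qquad J_\partial=\sqrt{1-\ell^2}\,\big(k(\eta,\cdot)^\top-d\theta\big).
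\]

\begin{definition}
The data satisfy the \emph{dominant energy condition} (DEC) if $\mu\ge|J|$ on $M$ and $\mu_\partial\ge|J_\partial|$ on $\partial M$. The DEC is \emph{strict} on a set if both inequalities are strict there.
\end{definition}

Tilted boundary conditions were introduced by Chai \cite{Ch2}. The one above is the reflection-symmetric case of the crease condition of Kazaras--Khuri--Lin \cite{KKL}. Note that \eqref{hyp} is the DEC for $(g,g,\ell)$, where $\ell=\lambda$ on $\Sigma$ and $\ell=-1$ elsewhere.

\begin{remark}\label{wall}
Let $M$ be a space-like hypersurface of $\{x_1\le s\}\subset\R^{1,n}$ with boundary in $\{x_1=s\}$, future unit normal $\mathbf N$ and second fundamental form $k=\langle D\mathbf N,\cdot\rangle$. Along $\partial M$ write $\partial_{x_1}=\cosh\theta\,\eta-\sinh\theta\,\mathbf N$. Differentiating this constant vector gives $\cosh\theta\,\Pi=\sinh\theta\,k^\top$ and $k(\eta,\cdot)^\top=d\theta$. Thus $\mu,J,\mu_\partial,J_\partial$ all vanish for $\ell=\tanh\theta$. On the hyperboloid $\ell=\lambda$, and on a horizontal hyperplane $\ell=0$.
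\end{remark}

The next lemma spreads strictness from a point to a compact set, by a conformal change in the spirit of Lohkamp \cite{Lo}.

\begin{lemma}\label{absorb}
Let $(g,k,\ell)$ satisfy the DEC on a connected non-compact manifold $M$, strictly at some interior point. Let $(g_j,k_j,\ell_j)$ converge to it locally smoothly, with either $\ell_j=\ell$ or all $\ell_j$ locally constant. Suppose that these data satisfy the DEC outside a fixed compact set $K$. Then there is $w\in C_c^\infty(M)$ such that, for large $j$, the data $(e^{2w}g_j,e^wk_j,\ell_j)$ satisfy the DEC everywhere, strictly on $K$.
\end{lemma}

\begin{proof}
Under $(g,k)\mapsto(e^{2w}g,e^wk)$, the form $J$ becomes $e^{-w}(J+(n-1)k(\nabla w,\cdot))$. The new densities therefore satisfy
\begin{align*}
e^{2w}(\tilde\mu-|\tilde J|)&\ge\mu-|J|+(n-1)\big(-\Delta w-\tfrac{n-2}2|\nabla w|^2-|k||\nabla w|\big),\\
e^w(\tilde\mu_\partial-|\tilde J_\partial|)&=\mu_\partial-|J_\partial|+(n-1)\partial_\eta w .
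\end{align*}
Enlarge $K$ so that it is connected and contains a closed interior ball $\mathcal B$ on which the DEC is strict. Choose a Morse function $\varphi$, tending to $-\infty$ at infinity, with $\partial_\eta\varphi<0$. Add a constant so that $\varphi>0$ on $K$ and $0$ is a regular value. Let $U$ be the component of $\{\varphi>0\}$ containing $K$. After composing $\varphi$ with a diffeomorphism compactly supported in $U\setminus\partial M$, we may assume that its finitely many critical points in $\overline U$ lie inside $\mathcal B$.

Let $\Theta(x)=e^{-a/x}$, and set $w=-\epsilon\Theta(\varphi)$ on $U$ and $w=0$ elsewhere. The ratio $\Theta''/\Theta'$ tends to infinity uniformly on $(0,\max\varphi]$ as $a\to\infty$. Take $a$ large and then $\epsilon$ small. For all large $j$, with respect to $g_j$,
\[
-\Delta w-\tfrac{n-2}2|\nabla w|^2-|k_j||\nabla w|\ge\epsilon\Theta'(\varphi)\ \text{ on }U\setminus\mathcal B,\qquad\partial_\eta w\gtrsim\epsilon\Theta'(\varphi)\ \text{ on }U\cap\partial M,
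\]
and strictness persists on $\mathcal B$. These gains are bounded below on $K$, whereas the violation of the DEC there tends to zero.
\end{proof}

\subsection{Doubling with a boost}
Corners were smoothed by Miao \cite{Mi} for metrics, and by Jang--Wood \cite{JW} for initial data without a boost. Boosts were treated by spinors in \cite{KKL}. We carry out the boost in a thin layer where $k(\eta,\eta)$ is large.

\begin{proposition}\label{double}
Let $(M,g,k,\ell)$ be connected, with $|\ell|<1$, and satisfy the DEC, strictly at some interior point. Suppose that, outside a compact set, $M$ is a Euclidean half-space on which \eqref{af} holds, and that $(g,k,\ell)=(g_{\rm E},0,0)$ near the boundary of this end. Then the energy $\mathfrak e$, computed over large hemispheres, is nonnegative.
\end{proposition}

\begin{proof}
\emph{Step 1: strictness.} Place the origin on the boundary hyperplane. Choose a compact set $K$ whose interior contains every boundary point near which the data are not $(g_{\rm E},0,0)$ in the chart. Apply the proof of Lemma \ref{absorb} to the constant sequence. For this sequence it suffices that $\partial_\eta\varphi<0$ on $K$, and that $\partial_\eta\varphi\le0$ and $d\varphi\ne0$ on the rest of $\partial M$. We may therefore take $\varphi=\text{const}-|x|$ on $\{\varphi\le1\}$.

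The new data have the same energy and satisfy the DEC, with $\mu>|J|$ on $U=\{\varphi>0\}$ and $\mu_\partial>|J_\partial|$ on $K\cap\partial M$. Near $\partial M\setminus K$ we have $k=0$ and $\theta=0$, and the boundary is umbilical with $H\ge0$. Near $\partial M\cap\{\varphi<1\}$ the data extend smoothly by reflection.

\emph{Step 2: the layer.} In Fermi coordinates, with $t\le0$ on $M$, write $g=dt^2+g_t$. On $\partial M$ let $P=\tr_\gamma k$, $\omega=k(\eta,\cdot)^\top$ and
\[
\mathsf a=H\cosh\theta-P\sinh\theta,\qquad\mathsf b=P\cosh\theta-H\sinh\theta .
\]
The boundary DEC reads $\mathsf a\ge|\omega-d\theta|$. For $u\in[0,1]$ put $\vartheta=(1-u)\theta$ and
\begin{gather*}
H_u=(1-u)\mathsf a\cosh\vartheta+\mathsf b\sinh\vartheta,\qquad P_u=(1-u)\mathsf a\sinh\vartheta+\mathsf b\cosh\vartheta,\\
\Pi_u=(1-u)\mathring\Pi+\tfrac1{n-1}H_u\gamma,
\end{gather*}
where $\mathring\Pi$ is the trace-free part of $\Pi$. Thus $\Pi_0=\Pi$, $P_0=P$ and $\Pi_1=0$. On $-\delta\le t\le0$, with $u=1+t/\delta$, replace the data by
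\begin{align*}
\tilde g&=dt^2+g_t+2\delta\int_0^u(\Pi_{u'}-\Pi)\,du',\\
\tilde k&=k-\delta^{-1}\theta\,dt^2-u(dt\otimes\omega+\omega\otimes dt)+\tfrac1{n-1}(P_u-P)\gamma .
\end{align*}
For small $\delta$, this changes the data only on a compact subset of $U$.

For any data in Fermi coordinates, let $\hat q=k(\partial_t,\partial_t)$, and let $\hat H,\hat P,\hat\omega$ be the analogues of $H,P,\omega$ on the level sets of $t$. The Gauss and Codazzi equations give
\begin{equation}\label{fermi}
\begin{gathered}
\mu=-\partial_t\hat H+\hat q\hat P+\cdots,\qquad J(\partial_t)=-\partial_t\hat P+\hat q\hat H+\cdots,\\
J^\top=\partial_t\hat\omega-d^\top\hat q+\cdots .
\end{gathered}
\end{equation}
The omitted terms depend only on $g_t$, $\partial_tg_t$, $k^\top$, $\hat\omega$ and their tangential derivatives. In the layer we therefore have
\[
\delta\big(\tilde\mu,\tilde J(\partial_t),\tilde J^\top\big)=(\mathsf a\cosh\vartheta,\ \mathsf a\sinh\vartheta,\ d\theta-\omega)+O(\delta).
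\]
Over $K\cap\partial M$, where $\mathsf a>|\omega-d\theta|$, this gives $\tilde\mu>|\tilde J|$ for small $\delta$. Over $\partial M\setminus K$ we have $\tilde k=0$, $\tilde g=g-\delta u^2\Pi$ and $|\Pi|\le H$, so that $\tilde\mu=\mu+H/\delta+O(H+\delta)$. Since $\mu>0$ on $U$, the strict interior DEC holds on the modified region. Fix such a $\delta$.

\emph{Step 3: smoothing.} At $t=0$ we have $\partial_t\tilde g=0$ and $\tilde k(\partial_t,\cdot)^\top=0$. Double $M$ along all of $\partial M$, extending both tensors by reflection. The result is piecewise smooth, and it is smooth outside a compact subset of $\{t=0,\pm\delta\}$. Near this subset, $\mu-|J|$ has a positive lower bound.

The quantities entering the omitted terms of \eqref{fermi} are continuous. The densities are affine, with continuous coefficients, in the remaining bounded quantities $\partial_t^2g_t$, $\partial_tk^\top$, $\partial_t\hat\omega$, $\hat q$ and $d^\top\hat q$. If we mollify the data in $t$, the new densities thus differ from the mollified old densities by a uniformly small error. Since the cone $\{\mu>|J|\}$ is convex, strictness is preserved. We patch with the unmollified data by a fixed cutoff equal to $1$ near the singular set; where this cutoff varies, the mollifications converge smoothly.

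The resulting smooth data satisfy the hypotheses of Theorem \ref{pet} and have energy $2\mathfrak e$.
\end{proof}

\section{Rigidity and strict deformations}\label{sec:rig}

In this section $(M,g)$ is as in Theorem \ref{main}, with $\ell=\lambda$ on $\Sigma$ and $\ell=-1$ on $\partial M\setminus\Sigma$. Lagrange multipliers were used to prove mass rigidity in \cite{HL,HJM}. By varying $k$ as well as $g$, we obtain a conformal field together with a static potential. We first show that such a pair determines $M$, whatever its behavior at infinity.

\begin{proposition}\label{rigid}
Assume that $R_g=-n(n-1)$ and $\Pi=\ell\gamma$, and put $E=\Ric_g+(n-1)g$. Suppose that a function $f>0$ and a vector field $X$ satisfy
\begin{equation}\label{kid}
\begin{gathered}
\nabla^2f=f(g+E),\qquad\mathcal L_Xg=-2fg,\qquad|X|\le f\qquad\text{in }M,\\
\partial_\eta f=\ell f,\qquad\langle X,\eta\rangle=-\ell f\qquad\text{on }\partial M .
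\end{gathered}
\end{equation}
Then $(M,g)$ is isometric to $\D_\lambda$.
\end{proposition}

\begin{proof}
We use the following observation on $M$ and on its boundary components.
\begin{itemize}
\item[$(*)$] Let $Y$ be a vector field with $|Y|\le f$, and let $u\ge0$ be bounded, with $Yu\ge cfu$ for a constant $c>0$. Then $u$ vanishes on every forward trajectory of $Y$ that does not exit through the boundary.
\end{itemize}
Indeed, otherwise $\int f\,dt<\infty$ along the trajectory. The trajectory then has finite length, so it stays in a compact set and exists for all time. This contradicts $f>0$.

In dimension $d$, the equation $\mathcal L_Yg=-2\psi g$ implies $\mathcal L_Y\Ric=(d-2)\nabla^2\psi+(\Delta\psi)g$, and $Y$ preserves the $(1,3)$ Weyl tensor $W$. Hence
\begin{equation}\label{flow}
\mathcal L_XE=(n-2)fE,\qquad X|E|^2=2nf|E|^2,\qquad X|W|^2=4f|W|^2 .
\end{equation}
The curvatures of $M$ and $\partial M$ are bounded, by Definition \ref{def:ah}.

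\emph{Step 1: identities on the boundary.} Consider a component with $\ell<0$, and in Steps 1--3 write $\kappa^2=1-\ell^2$. The Codazzi equation gives $E(\eta,\cdot)^\top=0$. Put
\[
Z=X^\top,\qquad F=E^\top,\qquad E_0=E(\eta,\eta),\qquad B=\Ric_\gamma+(n-2)\kappa^2\gamma .
\]
By the Gauss equation, $\langle{\rm Rm}(\cdot,\eta)\eta,\cdot\rangle=F-B-\gamma$. Hence $\tr F=-E_0$ and $\tr B=-2E_0$. From \eqref{kid},
\begin{equation}\label{bdkid}
\mathcal L_Z\gamma=-2\kappa^2f\gamma,\qquad\nabla_\gamma^2f=f(\kappa^2\gamma+F).
\end{equation}
For tangent indices $a,b$, the Ricci identity and the Codazzi equation give
\[
(\nabla_\eta\nabla^2f)_{ab}-(\nabla_a\nabla^2f)_{\eta b}=-\ell f(F-B-\gamma)_{ab}.
\]
Since $(\nabla_aE)_{\eta b}=\ell(E_0\gamma-F)_{ab}$, it follows that $(\nabla_\eta E)^\top=\ell(B-3F+E_0\gamma)$. As $X=Z-\ell f\eta$, we also have $(\mathcal L_XE)^\top=\mathcal L_ZF-\ell f\big((\nabla_\eta E)^\top+2\ell F\big)$. Thus \eqref{flow} and \eqref{bdkid} give, respectively,
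\begin{equation}\label{system}
\mathcal L_ZF=f\big((n-2)F+\ell^2(B-F+E_0\gamma)\big),\qquad\mathcal L_ZB=\kappa^2f\big((n-3)F-E_0\gamma\big).
\end{equation}

\emph{Step 2: the case $-1<\ell<0$.} The trace of either equation in \eqref{system} is $ZE_0=n\kappa^2fE_0$, so $E_0=0$ by $(*)$. The function $u=(n-3)\kappa^2|F|^2+\ell^2|B|^2$ then satisfies
\[
\tfrac12Zu=\kappa^2f\Big(|(n-3)F+\ell^2B|^2+3(n-3)\kappa^2|F|^2+(2-\ell^2)\ell^2|B|^2\Big)\ge\kappa^2fu .
\]
Hence $B=0$. Now $\frac12Z|F|^2=(n-3+3\kappa^2)f|F|^2$, so $F=0$. The Weyl tensor of $\gamma$ vanishes by $(*)$ as well. By the Gauss and Codazzi equations, $E$ and $W$ vanish along the component.

\emph{Step 3: the case $\ell=-1$.} Here $|X|\le f$ forces $X=f\eta$ on the component, and so $\nabla_\eta X=-f\eta-\nabla_\gamma f$. Along a normal geodesic, with unit tangent $\eta$, we have $\langle\nabla_\eta X,\eta\rangle=-f$. The nonnegative function $\Psi=f^2-|X|^2$ vanishes at the boundary together with its first derivative. Its second derivative there is given by
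\[
0\le\tfrac12\Psi''=f^2E_0-|\nabla_\gamma f|^2=-\tfrac12\Delta_\gamma f^2 .
\]
On a compact component, $f$ is therefore constant.

The same holds on $\Sigma$ when $\lambda=-1$. In that case $r\approx|y|^2$ on $\Sigma$, and \eqref{bdkid} reads $\partial^2f=O(|y|^{-2\sigma})(f+|\partial f|)$, with $2\sigma>n\ge3$. Gronwall's inequality bounds $\partial f$. Hence $\partial f$ converges to a constant vector at the rate $|y|^{2-2\sigma}$, and this vector is zero because $f>0$. So $f$ has a limit at infinity, and the flux of $\nabla_\gamma f^2$ through $\{|y|=R\}$ is $O(R^{n-2\sigma})$. The superharmonic function $f^2$ is thus harmonic, and therefore constant.

In both situations \eqref{bdkid} gives $F=0$ and $E_0=0$, and then \eqref{system} gives $B=0$. So $E$ vanishes along the component. If the component is $\Sigma$, it is flat by the Bishop--Gromov theorem, and $W$ vanishes along it too.

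\emph{Step 4: $g$ is hyperbolic and $\partial M=\Sigma$.} A forward trajectory of $X$ can exit only through a component with $\ell<0$, where $E=0$. By \eqref{flow} and $(*)$, $E\equiv0$. In particular, $|\nabla f|^2-f^2$ is constant.

Suppose that there is a compact boundary component. By Step 3, $|\nabla f|\equiv f$. Flow the component inwards by the unit field $\nabla f/f$. This gives compact hypersurfaces on which $f=\text{const}\cdot e^t$. If they never meet $\partial M$ again, they sweep out an open and closed subset of $M$ that misses $\Sigma$, which is impossible. At a first contact we have $\nabla f=f\eta$, so the contact is with $\Sigma$ and $\lambda=1$. But then $\nabla f=f\eta$ along all of $\Sigma$, and $\Sigma$ coincides with one of the compact hypersurfaces, which is absurd. Hence $\partial M=\Sigma$. Now \eqref{flow} and $(*)$ give $W\equiv0$.

\emph{Step 5: topology.} Attach $[0,\infty)\times\Sigma$, with the metric $d\rho^2+A^2\gamma$, to $M$. This yields a smooth complete hyperbolic manifold. The universal cover $\widetilde M$ is therefore a domain of $\HH^n$ bounded by disjoint complete umbilical hypersurfaces of principal curvature $\lambda$. Each of them separates $\HH^n$ and stays connected when a ball is removed. A path outside a ball can thus be rerouted along them, which shows that $\widetilde M$ has one end. On the other hand, $M$ has a simply connected neighborhood of infinity with compact frontier, and distinct lifts of it give distinct ends of $\widetilde M$. Hence $M=\widetilde M$. As $\partial M$ is connected, $M=\D_\lambda$.
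\end{proof}

\begin{proposition}\label{strict}
Suppose that $(M,g)$ is not isometric to $\D_\lambda$. Let $g_\epsilon$ be a smooth family of metrics with $g_0=g$. Assume that, outside a compact set $K_0$,
\[
\Cc(g_\epsilon)\ge\Cc(g)+\epsilon\Omega
\]
for all small $\epsilon>0$ and some continuous $\Omega>0$. Then, for small $\epsilon>0$, there are data on $M$ which satisfy the strict DEC everywhere and equal $(g_\epsilon,g_\epsilon,\lambda)$ outside a compact set. Their tilt $\ell$ is $\lambda$ on $\Sigma$ and a constant in $(-1,1)$ on $\partial M\setminus\Sigma$.
\end{proposition}

\begin{proof}
Let $\Phi=(\mu,J,\mu_\partial,J_\partial)$, with $\ell$ fixed. Let $\Phi_0$ and $D$ be its value and its linearization at $(g,g)$, and put $u_0=\partial_\epsilon(g_\epsilon,g_\epsilon)|_{\epsilon=0}$. Take a compact exhaustion $K_j\supset K_0$ of $M$.

Suppose that $D(u_0+u)+c\Phi_0$ satisfies the strict DEC inequalities on $K_j$, for some $j$, some $c\ge0$ and some smooth $u$ supported in $K_j$. Then $(g_\epsilon,g_\epsilon)+\epsilon u$ satisfies the strict DEC for small $\epsilon$. Strictness allows us to increase $\ell$ slightly on the compact components, and we are done.

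Otherwise, apply the Hahn--Banach theorem in the space of continuous quadruples on $K_j$. It gives a nonzero functional $\Lambda_j$, nonnegative on quadruples satisfying the DEC, such that
\[
\Lambda_j(Du)=0\ \text{ if }\operatorname{supp}u\subset K_j,\qquad\Lambda_j(\Phi_0)=0,\qquad\Lambda_j(Du_0)\le0 .
\]
It is represented by measures $(f_j,X_j,f_j^\partial,X_j^\partial)$ with $|X_j|\le f_j$ and $|X_j^\partial|\le f_j^\partial$. For $\nu_j=f_j+f_j^\partial$, the last inequality gives
\[
\int_{K_j\setminus K_0}\Omega\,d\nu_j\le C\nu_j(K_0).
\]
We can thus normalize $\nu_j(K_0)=1$ and pass to a nonzero weak limit $(f,X,f^\partial,X^\partial)$. It satisfies $|X|\le f$, $|X^\partial|\le f^\partial$, $\mu f=0$ and $\mu_\partial f^\partial=0$, and it annihilates $Du$ for every compactly supported $u$.

Write $u=(h,h+\varkappa)$ and $\varpi=\varkappa-(\tr\varkappa)g$. Then
\[
Du=\Big(\tfrac12DR(h)-\tr\varpi,\ \dv\varpi,\ DH(h)+\ell\varpi(\eta,\eta),\ \sqrt{1-\ell^2}\,\varpi(\eta,\cdot)^\top\Big).
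\]
Interior variations give $\nabla^2f-(\Delta f)g-f\Ric_g=0$ and $\mathcal L_Xg=-2fg$. By elliptic regularity, $f$ and $X$ are smooth in the interior. These equations express the second derivatives of $(f,X)$ linearly in terms of lower order ones, so the densities extend smoothly to $\partial M$. For the smooth density $f$, integration by parts yields
\[
\int_Mf\,DR(h)+2\int_{\partial M}f\,DH(h)=\int_{\partial M}\langle(\partial_\eta f)\gamma-f\Pi,h\rangle .
\]
For $h$ vanishing on $\partial M$ together with $\nabla h$, the boundary value of $DR(h)$ is arbitrary. So the measure $f$, and hence $X$, has no part concentrated on $\partial M$. Taking next $h|_{\partial M}=0$ gives $f^\partial=f\,dv_\gamma$. General $h$ and $\varpi$ then give $f\Pi=(\partial_\eta f)\gamma$ and $\langle X,\eta\rangle=-\ell f$.

In particular $f\not\equiv0$. At a zero of $f\geq0$ we would have $df=0$, even on the boundary, and the Hessian equation would force $f\equiv0$. So $f>0$, whence $\mu=0$ and $\mu_\partial=0$. It follows that $\Pi=\ell\gamma$ and that \eqref{kid} holds. This contradicts Proposition \ref{rigid}.
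\end{proof}

\section{The proof of Theorem \ref{main} for equidistant boundaries}\label{sec:proof}

\subsection{Moving the mass away from the boundary}

\begin{definition}
Let $\lambda<1$. Data $(g,k,\ell)$, with $g$ modeled on $\D_\lambda$, are \emph{localized} if $\ell=\lambda$ on $\Sigma$, $\ell$ is a constant in $(-1,1)$ on $\partial M\setminus\Sigma$, and the following hold outside a compact set.
\begin{enumerate}
\item We have $k=g=b+e$, where $e$ vanishes for large $|y|$.
\item In the Poincar\'e ball, the components of $(1-|x|^2)^{2-n}e$ are bounded, and remain so after applying any number of smooth vector fields tangent to the unit sphere.
\end{enumerate}
\end{definition}

This notion is invariant under isometries of the model. A tensor $\Tc[\phi]$ satisfies (1) and (2) if $\phi$ vanishes for large $|y|$ and all its $(\rho,y)$-derivatives are $O(e^\rho)$.

The next proof uses the familiar method of a cutoff followed by a conformal correction (compare \cite{DS}). The tensors $\Tc[\phi]$ allow us to cut off the correction as well.

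\begin{proposition}\label{localize}
Let $-1\le\lambda<1$, and let $(M,g)$ be as in Theorem \ref{main}. Suppose that $(M,g)$ is not isometric to $\D_\lambda$ and that $\m(V)\le0$ for some $V\in\Np$. Then $M$ carries localized data with $\m(V)<0$ which satisfy the DEC, strictly at some interior point.
\end{proposition}

\begin{proof}
Choose $\nu\in(0,1)$ with $\sigma':=(n+\nu)/2<\sigma$. Let $\alpha$ be as in Lemma \ref{conf}, and fix $\alpha'\in(n-1,\alpha)$. For small $c_0>0$, put
\[
S=\Tc\big[\wy^{-\alpha'}(e^\rho-c_0e^{(1+\nu)\rho})\big],\qquad\Omega=e^{(n+\nu)\rho}\wy^{-\alpha'}.
\]
By \eqref{LT}, we have $L(\zeta S)=\zeta LS$ for any function $\zeta(y)$, and
\begin{equation}\label{S}
LS\approx\Omega\gtrsim r^{-2\sigma'},\qquad|S|_2\lesssim\min\{r^{1-n},r^\nu\Omega\},\qquad\langle r,\Omega\rangle<\infty .
\end{equation}

\emph{Step 1: strictness and negative mass.} Let $\zeta\ge0$ have compact support in $\R^{n-1}$, and set
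\[
h_0=(1-\chi_{2r_0})S-\Tc[\zeta(y)\chi(\rho+\rho_1)e^\rho],
\]
with $\rho_1$ so large that $h_0$ is supported in the end. By \eqref{massT}, we can choose $\zeta$ so that $\langle V,Lh_0\rangle<0$. Outside a compact set $Lh_0=LS$, and $h_0$ obeys the same bounds as $S$. By \eqref{quad} and \eqref{S}, $\Cc(g+\epsilon h_0)-\Cc(g)\gtrsim\epsilon\Omega$ outside a fixed compact set.

Proposition \ref{strict} now gives data with the strict DEC and $\m(V)<0$. We rename them $(g,k,\ell)$. Near infinity $k=g=b+e$, with $|e|_2=O(r^{-\sigma})$.

\emph{Step 2: the construction.} We shall choose $r_1$ large, $\delta$ small, $R$ large and $\Lambda$ large, in this order. The commutator $F_R=L(\chi_Re)-\chi_RLe$ contains at most one derivative of $e$ in the interior, and none on the boundary. Lemma \ref{conf} therefore gives $v$ with
\[
L(2vb)=-F_R,\qquad|v|_2\lesssim R^{\sigma'-\sigma}r^{-\sigma'},\qquad|v|_2\le C_R\,e^{n\rho}\wy^{-\alpha}.
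\]
Let $\zeta_\Lambda=\chi(\wy/\Lambda)$, and set
\[
h=2\zeta_\Lambda vb+\delta\zeta_{2\Lambda}^2S,\qquad g'=b+\chi_Re+(1-\chi_{r_1})h .
\]
We take $k'=g'$ on $\{r\ge r_1\}$ and leave the data unchanged elsewhere. Conditions (1) and (2) hold by Lemma \ref{conf}. Since $\zeta_\Lambda F_R=F_R$ for large $\Lambda$,
\begin{equation}\label{linear}
L(\chi_Re+h)=\chi_RLe+G_\Lambda+\delta\zeta_{2\Lambda}^2LS,\qquad G_\Lambda:=L(2\zeta_\Lambda vb)-\zeta_\Lambda L(2vb).
\end{equation}
The pair $G_\Lambda$ is supported in $\{\Lambda\le\wy\le2\Lambda\}$. Derivatives of $\zeta_\Lambda$ gain a factor $e^\rho$, so $|G_\Lambda|\le C_R\Lambda^{\alpha'-\alpha}\Omega$. By \eqref{bulk}, \eqref{S} and \eqref{linear}, the new mass is as close to the old one as we wish. In particular it is negative at $V$.

\emph{Step 3: the DEC.} On $\{r\ge2r_1\}$ we have
\[
\Cc(g')=\chi_R\Cc(g)+\delta\zeta_{2\Lambda}^2LS+G_\Lambda+Q(\chi_Re+h)-\chi_RQ(e).
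\]
Where $\wy\le2\Lambda$, \eqref{quad} and \eqref{S} bound the sum of the last three terms by
\[
\big(C_R\Lambda^{\alpha'-\alpha}+CR^{\sigma'-\sigma}+C\delta r_1^{\nu-\sigma'}\big)\Omega .
\]
With our order of choices, this is less than $\delta LS$. Where $\wy\ge2\Lambda$, that sum equals $Q(\delta\zeta_{2\Lambda}^2S)=O(\delta^2\zeta_{2\Lambda}^2\Omega)$, which is absorbed by $\delta\zeta_{2\Lambda}^2LS$. On the remaining compact part of $M$, the perturbation is arbitrarily small in $C^2$, so the DEC stays strict.
\end{proof}

\subsection{Bending the hyperboloid}

\begin{proposition}\label{bend}
If $|\lambda|<1$, localized data satisfying the DEC have $\m(V)\ge0$ for every $V\in\Np$.
\end{proposition}

\begin{proof}
By continuity we may take $V$ time-like. After an isometry of the model and a rescaling, $V=x_0$. Use geodesic polar coordinates $(t,\omega)$ on the hyperboloid, so that $x_0=\cosh t$. For large $t$, the tensor $e$ is supported where $\omega$ lies in a compact subset $\mathcal K$ of $\{\omega_1<0\}\subset\mathbb S^{n-1}$. Its components in a polar orthonormal frame, and all their $(t,\omega)$-derivatives, are $O(e^{-nt})$. Fix a cutoff $\xi(\omega)$, equal to $1$ near $\mathcal K$ and supported in $\{\omega_1<0\}$. Constants below do not depend on the large parameter $T$.

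\emph{Step 1: the background.} Choose a smooth $\beta(t)$ with $\beta=t$ for $t\le T+1$, $\beta=0$ for $t\ge2T+3$, $0\le\beta\le T+2$ and $|\beta'|+|\beta''|\le C$. Put $A(t)=\int_0^t\cosh\beta$. The hypersurface
\[
(t,\omega)\mapsto\Big(\int_0^t\sinh\beta,\ A(t)\,\omega\Big)\in\R^{1,n}
\]
is a space-like graph over $\R^n$. It agrees with the hyperboloid for $t\le T+1$ and is horizontal for $t\ge2T+3$. Its induced data $(\bar g,\bar k)$ are as in Lemma \ref{ode}, with
\[
K=1,\qquad\h=A^{-1}\cosh\beta,\qquad p=A^{-1}\sinh\beta,\qquad q=\beta' .
\]
For $t\geq T-1$ we have $A\gtrsim e^T$, and $\h,p,q$ and their first derivatives are bounded. We restrict to $\{x_1\le s\}$, with the tilt of Remark \ref{wall}.

\emph{Step 2: the perturbation.} Let $\bar\chi=\chi(t-T+1)$ and $\psi=(1-\chi(t-T+2))A^{-n-1/2}$, and define
\[
a=a_1+\xi^2\psi,\qquad a_1=\bar\chi Le-L(\bar\chi e).
\]
The term $a_1$ has no boundary part. It is supported in $[T,T+1]\times\mathcal K$ and is $O(e^{-nT})$, together with its $(t,\omega)$-derivatives. Let $\tau,\upsilon$ vanish for $t\le T-1$ and solve
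\[
\tau''=q\upsilon+\tfrac1{n-1}A^{n-1}a,\qquad\upsilon'=q\tau' .
\]
Explicitly,
\begin{equation}\label{sol}
(\tau'\pm\upsilon)(t,\omega)=\frac1{n-1}\int_{T-1}^te^{\pm(\beta(t)-\beta(t'))}A(t')^{n-1}a(t',\omega)\,dt' .
\end{equation}
The exponential is $O(e^T)$, and it equals $1$ when $t'\ge2T+3$. Hence $a_1$ contributes $O(1)$ to \eqref{sol}, and $\xi^2\psi$ contributes $O(Te^{-T/2})$. The same bounds hold for angular derivatives.

Let $(\dot g,\dot k)$ be given by \eqref{var}. For $t\ge T-1$, replace the data by
\[
g^T=\bar g+\bar\chi e+\dot g,\qquad k^T=\bar k+\bar\chi e+\dot k .
\]
The perturbation vanishes near $\{x_1=s\}$ in this region, so the boundary DEC holds by Remark \ref{wall}.

\emph{Step 3: the interior DEC.} By Lemma \ref{ode}, the part of $(\mu,J)$ linear in the perturbation is $(\bar\chi Le+\xi^2\psi,\,0)$. The original DEC gives $Le\ge-Ce^{-2nt}$.

On $T\le t\le2T+3$ we have $\tau=O(T)$, and the perturbation is $O(TA^{1-n})$ in $C^2\times C^1$. On the flat part, $A=|x|$ and $\tau=O(A)$, so $\dot g=O_\infty(A^{2-n})$ and $\dot k=O_\infty(A^{1-n})$. In both regions the nonlinear remainder in $(\mu,J)$ is $O(T^2A^{2-2n})$. Away from $\mathcal K$, the perturbation is $\xi^2$ times a rotationally symmetric one obeying the same bounds, so the remainder gains a factor $\xi^2$, as in \eqref{quad}. For $t\ge T$ and $T$ large, we thus have
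\[
\mu-|J|\ge\xi^2\big(A^{-n-1/2}-CT^2A^{2-2n}\big)\ge\tfrac12\xi^2A^{-n-1/2},
\]
because $n\ge3$.

On $T-1\le t\le T$, the cutoff in $\psi$ is nondecreasing. By \eqref{sol}, $(\dot g,\dot k)$ is then $\xi^2$ times a variation of size $O(\psi)$ in $C^2\times C^1$. Adding it to the original data increases $\mu-|J|$ by at least $\xi^2\psi(1-Ce^{-nT})\ge0$.

\emph{Step 4: the energy.} The new data satisfy the hypotheses of Proposition \ref{double}. On the flat part, \eqref{var} gives $(\dv\dot g-d\tr\dot g)(\partial_t)=2(n-1)A^{1-n}\tau'$. By \eqref{sol},
\[
0\le\mathfrak e=2(n-1)\int_{\mathbb S^{n-1}}\tau'(\infty,\omega)\,d\omega=2\int a\cosh\beta\,dv_{\bar g}=2\langle x_0,\bar\chi Le\rangle+O(Te^{-T/2}).
\]
In the last step we used that $\cosh\beta=x_0$ on the support of $a_1$ and that $\langle x_0,L(\bar\chi e)\rangle=0$. Letting $T\to\infty$ gives $\m(x_0)\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} for $|\lambda|<1$]
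If $(M,g)$ is isometric to the model, apply Lemma \ref{zero}. Otherwise, Propositions \ref{localize} and \ref{bend} rule out $\m(V)\le0$ for each $V\in\Np$.
\end{proof}

\section{The horospherical cases}\label{sec:horo}

A horosphere is cut out by a null hyperplane of $\R^{1,n}$, across which one cannot reflect. Instead, we deform a counterexample into one with $|\lambda|<1$. In view of Lemma \ref{zero}, we assume throughout that $(M,g)$ is not isometric to the model.

\subsection{The complement of a horoball}
Let $\lambda=-1$, and suppose that $\m(1/z)\le0$. Proposition \ref{localize} gives localized data with $\m(1/z)<0$. Choose $\Lambda$ so that $g=k=b$ on $\{|y|\ge\Lambda/2\}$.

In the half-space model, let $D_j$ be the part of $\{z>0\}$ inside the Euclidean ball of radius $j$ centered at $(y,z)=(0,1-j)$. It is a copy of $\D_{\lambda_j}$, with $\lambda_j=-1+1/j$. Its boundary is a graph which converges locally smoothly to $\{z=1\}$.

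Interpolating between the two graphs on $\Lambda\le|y|\le2\Lambda$, we obtain domains $M_j\subset M$ which agree with $M$ away from $\{|y|\ge\Lambda\}$, and with $D_j$ on $\{|y|\ge2\Lambda\}$. Restrict the data to $M_j$, with tilt $\lambda_j$ on the non-compact boundary component. After identifying $M_j$ with $M$ by maps converging locally smoothly to the identity, Lemma \ref{absorb} applies. For large $j$, it yields localized data modeled on $D_j$ which satisfy the DEC and have the same $e$ near infinity.

Let $y_j$ be an ideal point of $\partial D_j$, so that $|y_j|\to\infty$. The potential
\[
V_j=\frac{|y-y_j|^2+z^2}{|y_j|^2\,z}
\]
belongs to the cone of $D_j$, and $zV_j\to1$ uniformly on $\{|y|\le\Lambda,\ z\le1\}$. In \eqref{bulk} we may use a fixed extension of $e$ supported in $\{|y|\le\Lambda,\ z\le1/2\}$. Therefore $\m(V_j)\to\m(1/z)<0$, which contradicts Proposition \ref{bend}. This proves Theorem \ref{main} for $\lambda=-1$.

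\subsection{The horoball}
Let $\lambda=1$. We derive a contradiction with no assumption on the mass. Put $\varrho^2=|y|^2+(z-1)^2$, so that $r=1+\varrho^2/(2z)$, and let $\Omega=z\varrho^{-n}$. Near infinity $\Omega\gtrsim r^{1-n}$, and $\Omega\approx r^{-n/2}$ on the boundary. In terms of Euclidean derivatives,
\begin{equation}\label{horo}
\Cc\big((z+u)^{-2}g_{\rm E}\big)=(n-1)\Big((z+u)\Delta_{\rm E}u-nu_z-\tfrac n2|du|_{\rm E}^2,\ u_z\Big).
\end{equation}

\emph{Step 1: strictness.} Let $\psi\in C_c^\infty([1,\infty))$ be small in $C^2$, with $\psi''(1)>n\psi'(1)>0$. Put $\phi=\varrho^{2-n}+\psi(z)\varrho^{-n}$. Then $\phi_z=\psi'(1)\varrho^{-n}$ on the boundary, and
\[
z\Delta_{\rm E}\phi-n\phi_z=\big(n(n-2)(z-1)+z\psi''-n\psi'\big)\varrho^{-n}+O(\varrho^{-n-1}).
\]
After multiplying $\psi$ by a small constant, the right-hand side is $\gtrsim\Omega$ near infinity. Also $|\Delta_{\rm E}\phi|\lesssim\varrho^{-n}$ and $|d\phi|^2_{\rm E}\lesssim\varrho^{2-2n}$. Hence $b^\epsilon=(z+\epsilon\phi)^{-2}g_{\rm E}$ satisfies, near infinity,
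\[
\Cc(b^\epsilon)\gtrsim\epsilon\Omega,\qquad|b^\epsilon-b|_2\lesssim\epsilon z^{-1}\varrho^{2-n}\lesssim\epsilon r\Omega .
\]
Since $\sigma>1$, \eqref{quad} shows that Proposition \ref{strict} applies to $g_\epsilon=g+(1-\chi_{r_1})(b^\epsilon-b)$, for large $r_1$. Fixing a small $\epsilon$, we obtain data with the strict DEC and with $k=g=b^\epsilon+e$ near infinity.

\emph{Step 2: removing $e$.} On $\{r\geq r_2\}$, with $r_2$ large and fixed,
\[
\Cc(b^\epsilon+\chi_Re)\ge c\,\epsilon\,\Omega-CR^{-\sigma}\mathbf 1_{\{R\le r\le2R\}} .
\]
Let $a=n-\frac12$ and $v=C_1R^{a-\sigma}(R+r)^{-a}$. From $\Delta_br=nr$ and $|\nabla r|^2=r^2-1$ we get $\Delta_bv\le av/2$. Moreover $|v|_2\lesssim v$.

Add $2vb$ to the metric, taking first $C_1$ and then $R$ large. By \eqref{Lconf} and \eqref{quad}, this removes the negative term in the interior. On the boundary, the total loss is $O((R+r)^{-\sigma})=O(R^{n/2-\sigma}\Omega)$, which is absorbed by $c\epsilon\Omega$.

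Now replace $v$ by $(1-\chi_{r_2})\chi_{R'}v$, with $R'\gg R$, keeping $k=g$ in the end. The error from the inner cutoff is $O(R^{-\sigma})$ on a fixed compact set, where the DEC is strict. The error from the outer cutoff is at most $C_Rr^{-a}$ on $\{r\geq R'\}$, which is $o(\Omega)$ as $R'\to\infty$. We obtain data with the strict DEC and with $k=g=b^\epsilon$ near infinity.

\emph{Step 3: truncation.} We use the device of \cite{Lo}. Let $\Theta$ be smooth and convex, equal to a positive constant on $[0,\delta]$ and to the identity on $[2\delta,\infty)$. For small $\delta$, replace $\epsilon\phi$ by $\Theta(\epsilon\phi)$ in the far region. By \eqref{horo}, the boundary DEC persists, and the interior entry of $\Cc$ is at least
\[
(n-1)\,\epsilon\,\Theta'\big(z\Delta_{\rm E}\phi-n\phi_z-\Theta|\Delta_{\rm E}\phi|-\tfrac n2\epsilon|d\phi|_{\rm E}^2\big)\ge0 .
\]
Outside a compact set the metric is now $(z+\text{const})^{-2}g_{\rm E}$. After changing the chart, we have data $(\hat g,\hat k,\ell)$ which satisfy the DEC, strictly somewhere, and which equal $(b_1,b_1,1)$ on $\{r\ge r_3\}$ for some $r_3$.

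\emph{Step 4: opening the horoball.} Let $\lambda_j\uparrow1$. In the coordinates $(\rho,y)$, the metrics $b_{\lambda_j}$ converge locally smoothly to $b_1$. Fix a nonzero $\zeta\in C_c^\infty(\R^{n-1})$ and a large $\rho_1$. With $\Tc$ formed in $\D_{\lambda_j}$, put
\begin{gather*}
h_j=-\Tc\big[\zeta(y)^2\chi(\rho+\rho_1)(e^\rho+e^{2\rho})\big],\\
g_j=\hat g+(1-\chi_{r_3})(b_{\lambda_j}-b_1)+\delta_jh_j,\qquad k_j=\hat k+g_j-\hat g,
\end{gather*}
and give $\Sigma$ the tilt $\lambda_j$.

For $\rho\le-\rho_1$, \eqref{LT} gives $Lh_j=3(n-1)A^{1-n}e^{2\rho}\zeta^2$, while $|Q(\delta_jh_j)|\le C_j\delta_j^2e^{2n\rho}\zeta^2$. If $\delta_j\downarrow0$ fast enough, these data satisfy the DEC outside a fixed compact set and converge locally smoothly to $(\hat g,\hat k,\ell)$. Lemma \ref{absorb} turns them, for large $j$, into localized data modeled on $\D_{\lambda_j}$ that satisfy the DEC. By \eqref{massT}, their mass is negative on $\mathcal N^+_{\lambda_j}$. This contradicts Proposition \ref{bend} and completes the proof of Theorem \ref{main}.

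\begin{thebibliography}{HKLZ}

\bibitem[ABL]{ABL} S. Almaraz, E. Barbosa and L. L. de Lima, \emph{A positive mass theorem for asymptotically flat manifolds with a non-compact boundary}, Comm. Anal. Geom. 24 (2016).

\bibitem[AL1]{AL1} S. Almaraz and L. L. de Lima, \emph{The mass of an asymptotically hyperbolic manifold with a non-compact boundary}, Ann. Henri Poincar\'e 21 (2020).

\bibitem[AL2]{AL2} S. Almaraz and L. L. de Lima, \emph{Rigidity of non-compact static domains in hyperbolic space via positive mass theorems}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 26 (2025), 2239--2278. Numbering refers to arXiv:2206.09768.

\bibitem[ACG]{ACG} L. Andersson, M. Cai and G. J. Galloway, \emph{Rigidity and positivity of mass for asymptotically hyperbolic manifolds}, Ann. Henri Poincar\'e 9 (2008).

\bibitem[BW1]{BW1} S. Brendle and Y. Wang, \emph{A dimension descent scheme for the positive mass theorem in arbitrary dimension}, arXiv:2604.08473.

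\bibitem[BW2]{BW2} S. Brendle and Y. Wang, \emph{On the spacetime positive energy theorem in arbitrary dimension}, arXiv:2604.18561.

\bibitem[Ch1]{Ch1} X. Chai, \emph{Asymptotically hyperbolic manifold with a horospherical boundary}, arXiv:2102.08889.

\bibitem[Ch2]{Ch2} X. Chai, \emph{A tilted spacetime positive mass theorem}, arXiv:2304.05208.

\bibitem[CD]{CD} P. T. Chru\'sciel and E. Delay, \emph{The hyperbolic positive energy theorem}, arXiv:1901.05263.

\bibitem[CG]{CG} P. T. Chru\'sciel and G. J. Galloway, \emph{Positive mass theorems for asymptotically hyperbolic Riemannian manifolds with boundary}, Classical Quantum Gravity 38 (2021).

\bibitem[CH]{CH} P. T. Chru\'sciel and M. Herzlich, \emph{The mass of asymptotically hyperbolic Riemannian manifolds}, Pacific J. Math. 212 (2003), 231--264.

\bibitem[DS]{DS} M. Dahl and A. Sakovich, \emph{A density theorem for asymptotically hyperbolic initial data satisfying the dominant energy condition}, Pure Appl. Math. Q. 17 (2021).

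\bibitem[EHLS]{EHLS} M. Eichmair, L.-H. Huang, D. A. Lee and R. Schoen, \emph{The spacetime positive mass theorem in dimensions less than eight}, J. Eur. Math. Soc. 18 (2016), 83--121.

\bibitem[He]{He} M. Herzlich, \emph{Computing asymptotic invariants with the Ricci tensor on asymptotically flat and asymptotically hyperbolic manifolds}, Ann. Henri Poincar\'e 17 (2016).

\bibitem[HKLZ]{HKLZ} S. Hirsch, M. Khuri, M. Lesourd and Y. Zhang, \emph{The hyperboloidal and spacetime positive mass theorem in all dimensions}, arXiv:2604.24746.

\bibitem[HJM]{HJM} L.-H. Huang, H. C. Jang and D. Martin, \emph{Mass rigidity for hyperbolic manifolds}, Comm. Math. Phys. 376 (2020).

\bibitem[HL]{HL} L.-H. Huang and D. A. Lee, \emph{Equality in the spacetime positive mass theorem}, Comm. Math. Phys. 376 (2020).

\bibitem[JW]{JW} H. C. Jang and A. F. Wood, \emph{A spacetime positive mass theorem with corners via mollification}, arXiv:2607.19320.

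\bibitem[KKL]{KKL} D. Kazaras, M. Khuri and M. Lin, \emph{The positive mass theorem for creased initial data}, preprint (2025).

\bibitem[Lo]{Lo} J. Lohkamp, \emph{Scalar curvature and hammocks}, Math. Ann. 313 (1999).

\bibitem[MT]{MT} Y. Mao and Z. Tao, \emph{Localized initial data for Einstein equations}, arXiv:2210.09437.

\bibitem[Mi]{Mi} P. Miao, \emph{Positive mass theorem on manifolds admitting corners along a hypersurface}, Adv. Theor. Math. Phys. 6 (2002).

\bibitem[Ts]{Ts} T.-Y. Tsang, \emph{Positive mass theorem for initial data sets with arbitrary ends}, arXiv:2604.26978.

\bibitem[Wa]{Wa} X. Wang, \emph{The mass of asymptotically hyperbolic manifolds}, J. Differential Geom. 57 (2001).

\end{thebibliography}

\end{document}
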